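# Tunnelling, open hyperorbits, and the Hall conductivities in the Hofstadter spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical theory of Chang and Niu quantizes the closed orbits of a magnetic Bloch band and obtains the Hall conductivity of a single open orbit from a sum rule. A generic band, however, has a whole energy window of open orbits. For a window with two such orbits we prove formulas for the positions, widths and Hall conductivities of the gaps. They hold near any rational flux, for lattices with one transverse tunnelling channel. The Hall conductivity is decided by two tunnelling actions, which the real orbits do not determine. Every subband carries the closed-orbit value, except for one at each energy where the two actions are equal. Gap labels are also obtained at irrational flux.

## I. INTRODUCTION

The semiclassical picture of the Hofstadter spectrum is due to Chang and Niu [1,2]. The flux per plaquette, in flux quanta, is divided as $\phi=p/q+\delta\phi$. The rational part is treated exactly and produces parent bands. The remainder is a field $\delta B$, which moves a wave packet along a contour of $E(\mathbf k)$, the band energy corrected by the orbital moment. These contours are the hyperorbits. A closed one is quantized by

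$$\text{Area}=2\pi\Big(\text{integer}+\frac12-\frac{\Gamma}{2\pi}\Big)\delta B,\tag{1.1}$$

where $\Gamma$ is the Berry phase. We set $\hbar$, $e$ and the lattice constant to one, and measure Hall conductivities in units of $e^2/h$. We take $\delta\phi>0$, since the other sign follows by time reversal.

Call $\phi=P/Q$ a *Farey flux* if $qP-pQ=1$, as for two successive convergents of a continued fraction. At such a flux Chang and Niu found the subband Hall conductivities

$$\sigma^{\rm close}=q,\qquad \sigma^{\rm open}=q-Q.\tag{1.2}$$

The second value came from a sum rule, and requires the parent band to contain just one open orbit. Without rotational symmetry, open orbits generically fill an energy window containing a finite fraction of all subbands. The sum rule then gives only their total Hall conductivity [1].

Later work made the closed-orbit theory more precise. The first-order semiclassical model has been proved [3], and Eq. (1.1) has been carried to higher orders [4]. The gaps in the open window are exponentially narrow, however, so no expansion in $\delta B$ resolves them [5]. For the nearest-neighbor rectangular lattice their Hall conductivities are known exactly [6]. Anomalous open-orbit subbands have also been seen numerically in Chern insulators [7].

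The closest earlier work is that of Faure [8], on scalar Hamiltonians at flux $1/Q$. He identified the Chern number of a subband with the winding of a localized state that tunnels from orbit to orbit. That picture underlies this paper. His argument keeps only the coupling to the nearest orbit, whose dominance is not proved. Here we control the exponentially small terms, obtain an explicit rule, and allow any rational parent flux and any parent Chern number.

Consider a lattice with $m$ orbitals per site and hopping of finite range. In the Landau gauge, with momentum $\theta$ along the rows,

$$(H\psi)_n=\sum_{|l|\le L}h_l\big(\theta+2\pi\phi(n+l/2)\big)\psi_{n+l},\qquad h_{-l}=h_l^\dagger,\tag{1.3}$$

where the $h_l$ are $m\times m$ trigonometric polynomials. At $\phi=p/q$, the condition $\psi_{n+q}=e^{ik}\psi_n$ gives a matrix $\mathcal H(\theta,k)$ whose eigenvalues are the parent bands. The reduced zone is $\theta$ mod $2\pi/q$, $k$ mod $2\pi$.

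We call the lattice **single-channel** at energy $E$ if there is an $\eta>0$ with the following property. For every real $\theta$, the function $\det[\mathcal H(\theta,k)-E]$ has exactly two zeros $k$ in the strip $|{\rm Im}\,k|<\eta$, counted mod $2\pi$ with multiplicity, and none on its boundary. This holds for all $E$ and $p/q$ if $m=L=1$ and $h_1$ has no real zero. It survives small additional hoppings of any fixed range.

The two zeros are real or complex conjugate. Put $\gamma(\theta,E)=|{\rm Im}\,k|$. A **barrier** is a connected component of the set $\gamma>0$ on the circle $\theta$ mod $2\pi/q$. Its **action** is

$$S(E)=\int_{\rm barrier}\gamma(\theta,E)\,d\theta,\tag{1.4}$$

and its **filling** is the number of parent bands below $E$ there.

Throughout, $I$ is a compact energy interval on which the lattice is single-channel. The small parameter is $b=2\pi q\,\delta\phi$. All statements hold for sufficiently small $b$, uniformly on $I$.

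**Result 1.** *Suppose that at every $E\in I$ one barrier has more than half of the total action. At a Farey flux, every subband that meets $I$ is nondegenerate over the whole magnetic Brillouin zone and has Hall conductivity $q$.*

Nothing is assumed here about the Fermi curve. It may be closed, open or singular.

For the other two results, assume that for $E\in I$ the Fermi curve in the reduced zone consists of two open orbits. Each winds once in the $k$ direction and not in the $\theta$ direction, and on each the band is nondegenerate with nonzero velocity.

There are then two barriers. The *empty* one has filling $\nu$ and action $S_e$, and the *filled* one has filling $\nu+1$ and action $S_f$. Let $2A(E)$ be the area of the part of the reduced zone where band $\nu+1$ lies below $E$. We assume that the zeros of $D=S_e-S_f$ are simple and interior to $I$, and call them **balance energies**.

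**Result 2.** *Let $\phi$ be a Farey flux. To the boundary between subbands $r$ and $r+1$ in $I$ belong two amplitudes $t_{e,f}=\exp[-S_{e,f}/b+O(1)]$. The subbands touch if $t_e=t_f$. Otherwise they are separated by a gap of width*

$$\Delta=\frac{4b}{A'(E)}\,|t_e-t_f|\,[1+o(1)],\tag{1.5}$$

*in which the Hall conductivity is*

$$\sigma=\begin{cases}qr-\nu Q,&t_e<t_f,\\ qr-(\nu+1)Q,&t_e>t_f.\end{cases}\tag{1.6}$$

*The sign of $t_e-t_f$ changes exactly once within $O(b)$ of each balance energy, and nowhere else. Thus every subband carries $q$, except for one at each balance energy. That one carries $q-Q$ if $D'<0$ and $q+Q$ if $D'>0$. If two subbands touch there, together they carry $2q\mp Q$.*

*If the parent band is isolated by spectral gaps, the $r$th gap lies at the energy where*

$$N_{\rm sc}(E)\equiv N_<+\int_{E(\mathbf k)<E}\big[1+\delta B\,\Omega(\mathbf k)\big]\frac{d^2\mathbf k}{(2\pi)^2}=\frac rQ+o(\delta\phi).\tag{1.7}$$

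Here $N_<$ is the number of states per plaquette below the parent band, $\Omega$ is the Berry curvature of Ref. [2], and the integral is over the magnetic Brillouin zone.

**Result 3.** *Suppose that $D\ne0$ on $I$, and let $\nu_*$ be the filling of the barrier with the larger action. For every small real $\delta\phi$, the spectrum in $I$ has a sequence of gaps with spacing $(\pi b/A')[1+o(1)]$ and widths at least $c\,b\exp[-\min(S_e,S_f)/b]$. In them the number of states per plaquette is*

$$N=\frac{\nu_*}{q}+\sigma\,\delta\phi,\tag{1.8}$$

*and the Hall conductivity $\sigma$ increases by $q$ from one gap to the next. For an isolated parent band, Eq. (1.7) holds with $N$ in place of $r/Q$.*

Section II reduces the problem to $2\times2$ matrices, and Sec. III proves Result 1. Open hyperorbits are quantized in Sec. IV, and their Hall conductivities are found in Sec. V. Section VI gives applications, and Sec. VII is a summary. The letters $c$ and $C$ denote positive constants independent of $b$.

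## II. REDUCTION TO ONE CHANNEL

### A. Slowly growing solutions

Let $\mathcal V(\theta)$ be the space of solutions of $H\psi=E\psi$ with $\sum_n e^{-2\eta|n|/q}|\psi_n|^2<\infty$. Appendix A establishes three facts.

1. The space $\mathcal V(\theta)$ has dimension two.
2. It depends analytically on $\theta$ and $E$, and smoothly on $b$ down to $b=0$.
3. The current across a row is a nondegenerate Hermitian form on it, preserved by shifts.

Two-dimensional reductions of this kind are used for quasiperiodic operators in Ref. [9].

A shift by $s$ rows maps $\mathcal V(\theta)$ onto $\mathcal V(\theta+2\pi\phi s)$. Choose integers with $q'p-p'q=1$. The shifts by $q$ and by $q'$ rows give commuting maps

$$U:\mathcal V(\theta)\to\mathcal V(\theta+b),\qquad W:\mathcal V(\theta)\to\mathcal V(\theta+\ell),\tag{2.1}$$

where $\ell=2\pi(q'\phi-p')=2\pi/q+O(b)$. In smooth bases $U=U_0+bU_1+O(b^2)$. The eigenvalues of $U_0$ are $e^{ik}$, with $k$ the two zeros in the strip.

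At a Farey flux, $b=2\pi/Q$, the ratio $\ell/b=q'P-p'Q$ is an integer, and $q\ell/b-q'=Q$. Therefore $\ell/b$ steps of $U$ followed by $W^{-1}$ make up the shift by $Q$ rows. Call this map $M$. There is a Bloch solution with $\psi_{n+Q}=e^{i\chi}\psi_n$ exactly when $e^{i\chi}$ is an eigenvalue of $M$.

The subband energies have period $b$ in $\theta$. Their derivative in $\chi$ is $O(b)$, as one sees by spreading the phase $\chi$ over the $Q$ rows. Each subband therefore has width $O(b)$.

### B. Gap labels

We use three standard facts.

1. The resolvent set is open in the $(\phi,E)$ plane. On each of its components $N=s+\sigma\phi$ with fixed integers $s$ and $\sigma$, and $\sigma$ is the Hall conductivity [10,11]. At flux $P/Q$, the Chern number of a nondegenerate subband satisfies $\sigma P\equiv1$ mod $Q$ [10].
2. An open energy interval contains no spectrum if, for every $\theta$ and every energy in it, there is no nonzero polynomially bounded solution (the Schnol–Berezanskii theorem).
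3. As $\phi\to p/q$, the moments of the density of states converge. Hence $N(E,\phi)\to N(E,p/q)$ uniformly on compact intervals where the limit is continuous.

## III. SUBBANDS WITH A DOMINANT BARRIER

### A. A criterion for $\sigma=q$

Fix a subband at a Farey flux, and let $y$ run over an interval $[y_0,y_0+b]$. Suppose that $\mathcal V(y)$ has linear coordinates $(z_1,z_2)$, continuous in $y$ and $E$, with two properties.

(i) Every nonzero Bloch solution of the subband has $z_1\neq0$.

(ii) For such a solution $v$ at $y_0$, the ratio $z_1(Uv)/z_1(v)$ stays close to a nonzero constant as $\chi$ varies.

Then the subband is nondegenerate and has $\sigma=q$.

Indeed, at a degeneracy all of $\mathcal V(y)$ would consist of Bloch solutions, which contradicts (i). To compute the Chern number, write $\theta=y+sb$ with $s$ an integer. Shift the Bloch solution by $-sq$ rows, which brings it into $\mathcal V(y)$, and normalize it by $z_1=1$.

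This defines a section on each interval of length $b$. By (ii), the mismatch between adjacent intervals has no winding in $\chi$ and can be removed continuously. When $\theta$ has advanced by $2\pi=Qb$, the reference row has moved by $-qQ$, so the section has been multiplied by $e^{iq\chi}$. The Chern number is therefore $\pm q$, and the congruence $\sigma P\equiv1$ mod $Q$ selects $+q$.

### B. Proof of Result 1

Choose a closed interval $J$ inside the dominant barrier that carries more than half of the total action. The same $J$ works for all nearby energies. Since subbands have width $O(b)$, finitely many choices cover $I$.

Let $y_0$ be the right end of $J$. Let $z_1$ and $z_2$ be the components along the growing and decaying eigenvectors of $U_0$. On $J$, a step of $U$ is diagonal up to $O(b)$, with entries of modulus $e^{\pm\gamma}$, and $\gamma\ge c$.

Suppose that a Bloch solution has $|z_2|\ge|z_1|$ at some $y\in[y_0,y_0+b]$. Backward steps through $J$ preserve this inequality. At the left end of $J$, its norm is therefore larger than at $y$ by a factor of at least

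$$c\exp\Big(\frac1b\int_J\gamma\,d\theta\Big).\tag{3.1}$$

By Bloch periodicity and the boundedness of $W^{\pm1}$, it has a comparable norm at the translate of that left end by $\ell$.

We can also reach this translate by going forward from $y$, through the complement of $J$. For a $2\times2$ matrix, $\|U_0^s\|\le Cs\,e^{s\gamma}$. Group the steps into blocks of fixed length $s$, let $b\to0$, and then let $s\to\infty$. The growth is at most

$$\exp\Big(\frac1b\Big[\int_{J^c}\gamma\,d\theta+o(1)\Big]\Big).\tag{3.2}$$

This is smaller than (3.1), a contradiction.

Hence $|z_2|<|z_1|$ for every Bloch solution, which gives (i). Property (ii) follows because $U$ is diagonal up to $O(b)$. This proves Result 1.

## IV. QUANTIZATION OF OPEN HYPERORBITS

### A. Wells and barriers

We now adopt the hypotheses of Results 2 and 3. An orbit covers each interior point of its projection on the $\theta$ axis at least twice. Since only two zeros are available, the two projections are disjoint intervals, and double zeros occur only at their ends.

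Call these intervals the *wells* $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$, with the filled barrier between them. Let $2\kappa(\theta,E)$ be the length of the set of $k$ where band $\nu+1$ lies below $E$. Then $\kappa$ goes from $0$ to $\pi$ across the first well and returns to $0$ across the second. In the wells $\partial_E\kappa>0$. Moreover,

$$A=\int_{\theta_1}^{\theta_4}\kappa\,d\theta,\qquad N(E,p/q)=\frac\nu q+\frac{A}{2\pi^2}.\tag{4.1}$$

The two Bloch waves in a well carry opposite currents, so the current form has signature $(1,1)$. In suitable analytic bases, $U$ is therefore a scalar phase times a matrix in $SL(2,\mathbb R)$. We drop the scalar phase except where it is mentioned.

The half-trace of $U_0$ is $\cos\kappa$ in the wells, $\cosh\gamma$ in the empty barrier, and $-\cosh\gamma$ in the filled one. It crosses $\pm1$ with nonzero slope, because the band velocity does not vanish at the turning points.

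Inside the wells we choose bases in which $U_0$ is the rotation $R(\kappa)$, and carry them from one period to the next by $W$. The sense of rotation is the same in both wells. The reason is that the wave with positive current always sits at the upper end of the occupied $k$ interval.

### B. Transfer across a barrier

Consider a run of steps that starts at $y$ in one well, crosses a barrier $(\theta_-,\theta_+)$, and ends at $y'$ in the next well. Both endpoints stay away from the turning points. The product has an exact singular value decomposition

$$T=\pm R(\alpha)\begin{pmatrix}1/t&0\\0&t\end{pmatrix}R(\beta).\tag{4.2}$$

Put $\tilde\kappa=\kappa$ for the empty barrier and $\tilde\kappa=\kappa-\pi$ for the filled one. Appendix B shows that

$$\ln t=-\frac Sb+g_0+o(1),$$

$$\alpha=\frac1b\int_{\theta_+}^{y'}\tilde\kappa\,d\theta+g_++o(1),\qquad \beta=\frac1b\int_y^{\theta_-}\tilde\kappa\,d\theta+g_-+o(1).\tag{4.3}$$

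The $g$'s are continuous functions of $E,y,y'$ that do not depend on $b$. With the number of steps fixed, the derivatives in $y$ and $E$ are those of the leading terms, up to $o(1/b)$. Products of steps within the interior of a well are bounded.

Work on a short energy interval, and fix integers $n_f$ and $n_e$. For $y$ near the middle of the first well, define three runs.

- $T_f$ has $n_f$ steps and goes from $y$ to near the middle of the second well.
- $T_e$ has $n_e$ steps, crosses the preceding empty barrier, and ends at $y$.
- $T_e'$ has $n_e$ steps and starts where $T_f$ ends.

Put $\Theta_1=\alpha_e+\beta_f$ and $\Theta_2=\alpha_f+\beta_e'$. Between the singular bases of $T_e$ and $T_e'$, the passage through the two wells is, up to sign,

$$K=R(\Theta_2)\begin{pmatrix}1/t_f&0\\0&t_f\end{pmatrix}R(\Theta_1).\tag{4.4}$$

By Eq. (4.3),

$$\Theta_1+\Theta_2\equiv \frac{A(E)}b+g(E)+o(1)\pmod\pi,$$

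$$b\,\partial_y\Theta_1=\pi+o(1),\qquad b\,\partial_y\Theta_2=-\pi+o(1),\qquad b\,\partial_y\ln t_{e,f}=o(1),\tag{4.5}$$

with $g$ continuous. The quantities $b\,\partial_E\Theta_{1,2}$ tend to positive limits whose sum is $A'$.

A well is resonant when its phase is $\pi/2$ mod $\pi$. By the inverse function theorem, both wells are resonant at a sequence of **crossings** $(y_j,E_j)$, one for each integer $j$ in the relevant range, with

$$\frac{A(E_j)}{b}+g(E_j)=\pi j+o(1).\tag{4.6}$$

Their spacing is $(\pi b/A')[1+o(1)]$. Near a crossing, let $u$ and $v$ be the deviations of $\Theta_1$ and $\Theta_2$ from their values there.

### C. Gaps and their widths

At a Farey flux take $n_e+n_f=\ell/b$. Then $T_e'=T_e$, and $M=\pm\,{\rm diag}(1/t_e,t_e)K$. With $\rho=t_e/t_f$,

$$\pm{\rm tr}\,M=\Big(\frac1{t_et_f}+t_et_f\Big)\cos\Theta_1\cos\Theta_2-\Big(\rho+\frac1\rho\Big)\sin\Theta_1\sin\Theta_2 .\tag{4.7}$$

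The spectrum is the set of $E$ for which $|{\rm tr}\,M|\le2$ for some $y$ in an interval of length $b$. Put $\lambda=(u+v)/2$ and $\xi=(u-v)/2$. For one choice of sign, Eq. (4.7) becomes the exact identity

$$t_et_f\,(2\pm{\rm tr}\,M)=(1+t_e^2)(1+t_f^2)\sin^2\lambda-(1-t_e^2)(1-t_f^2)\sin^2\xi-(t_e-t_f)^2.\tag{4.8}$$

The right side is nonnegative on the spectrum.

Let $|y-y_j|\le b/2$, and let $\epsilon=A'(E-E_j)/2b$ be small. By Eq. (4.5), $\lambda=\epsilon+o(|\epsilon|+|\xi|)$. Likewise, $t_e-t_f$ differs from its value at the crossing by $o(|\epsilon|+|\xi|)$.

The right side of Eq. (4.8) is therefore negative for all $y$ precisely when $|\epsilon|<|t_e-t_f|[1+o(1)]$, with the amplitudes evaluated at the crossing. Just beyond this threshold it vanishes for some $y$, so that $E$ is in the spectrum. This proves Eq. (1.5). If $t_e=t_f$, the gap closes and contact occurs only at $y=y_j$.

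The same identity shows that, on the two adjacent subbands,

$$|y-y_j|\le C\,|E-E_j|\qquad\text{for }|y-y_j|\le b/2.\tag{4.9}$$

We next check that exactly one subband lies between $E_j$ and $E_{j+1}$. By Eq. (4.5), we can choose $y$ so that $\cos\Theta_1$ has one zero in this range, in its interior, while $|\cos\Theta_2|\ge c$.

Then ${\rm tr}\,M$ passes through $[-2,2]$ once, with slope at least $c/(b\,t_et_f)$ in absolute value. The Bloch phases are $\chi_0\pm\arccos({\rm tr}\,M/2)$, where the scalar phase $\chi_0$ has slope only $O(1/b)$. Each Bloch phase thus occurs exactly once, which gives one subband.

### D. Positions of the gaps

By Eq. (4.7), $\cos\Theta_1\cos\Theta_2$ is exponentially small on the spectrum. As $y$ advances by $b$, the subband therefore follows one resonance curve from $E_j$ up to $E_{j+1}$ and the other back down.

In the variables $(y/b,E/b)$ these curves are straight up to $o(1)$. The $1/Q=q\,\delta\phi$ states of the subband are thus spread uniformly in energy, up to a fraction $o(1)$. With Eq. (4.6), this gives

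$$N(E,\phi)=\text{const}+\frac{A(E)}{2\pi^2}+\frac{q\,\delta\phi}{\pi}\,g(E)+o(\delta\phi),\tag{4.10}$$

where the constant may depend on $\phi$.

For an isolated parent band and a smooth function $f$ supported near it, the first-order trace formula [3,12] states that

$$\int f\,dN=\int f\,dN_{\rm sc}+O(\delta\phi^2).$$

Hence $\int\omega\,(N-N_{\rm sc})\,dE=O(\delta\phi^2)$ for every smooth $\omega$ supported in our interval.

By Eqs. (4.1) and (4.10), $N-N_{\rm sc}$ is a constant plus $\delta\phi\,w(E)+o(\delta\phi)$, with $w$ continuous. Test functions of zero mean show that $w$ is constant. Any other test function then gives $N-N_{\rm sc}=o(\delta\phi)$. Since $N=r/Q$ in the $r$th gap, Eq. (1.7) follows.

## V. DISTRIBUTION OF HALL CONDUCTIVITIES

### A. Gaps at arbitrary flux

Let $b$ now be any small real number, and suppose that $D\ge c$, so that $\rho$ is exponentially small. We show that each crossing lies in a gap.

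Take $E=E_j$ and $\vartheta=(y-y_j)/b\in[-\frac12,\frac12)$. Then $u=\pi\vartheta[1+o(1)]$ and $v=-\pi\vartheta[1+o(1)]$, and

$$\pm K_{11}=t_f^{-1}\sin u\sin v-t_f\cos u\cos v .$$

The two terms have the same sign, except where the cosines are small, and there the first term dominates. Using $2|\vartheta|/t_f\le1+\vartheta^2/t_f^2$ for the other entries, we obtain

$$|K_{11}|\ge c\Big(\frac{\vartheta^2}{t_f}+t_f\Big),\qquad |K_{12}|,|K_{21}|\le \frac{C|K_{11}|}{t_f},\qquad |K_{22}|\le\frac{C|K_{11}|}{t_f^2}.\tag{5.1}$$

These bounds persist for $|E-E_j|\le c\,b\,t_f$.

Take any solution, for any $\theta$. Steps of $U$ bring it to some $y$ in the window above. Further steps bring it to $y'+\ell$ with $y'$ again in the window, and we then apply $W^{-1}$. This return map is $XK$, where $X$ is the actual passage through the empty barrier.

Now $X$ has the same starting point as $T_e'(y)$ and the same end point as $T_e(y')$. It differs from each only by a bounded product of steps inside a well, at the other end. Its singular directions therefore agree with theirs up to $O(t_e^2)$. In the bases of Eq. (4.4), $|X_{11}|$ is comparable to $1/t_e$, and the other entries of $X$ are $O(t_e)$.

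Multiply the second coordinate by $1/t_e$, evaluated at the crossing. By Eq. (5.1), the $(1,1)$ entry of the return map then has modulus at least $c/\rho$. Its other entries are smaller than this entry by a factor $O(\rho)$, and its determinant is one.

The return map thus preserves the cone $|z_2|\le|z_1|$ and at least doubles $|z_1|$ there. Its inverse does the same with $z_1$ and $z_2$ exchanged. Every nonzero element of $\mathcal V$ grows exponentially in one direction, so the interval $|E-E_j|<c\,b\,t_f$ is free of spectrum.

If $D\le-c$, we exchange the two barriers. The argument is unchanged, with $A-2\pi^2/q$ in place of $A$ in Eq. (4.6).

### B. Labels away from the balance energies

Keep $n_e$, $n_f$ and the resonant values of $\Theta_{1,2}$ fixed, and let $b$ range over $[b_0,(1+\delta)b_0]$, with $\delta$ small but independent of $b_0$. The map $(y,E)\mapsto(b\Theta_1,b\Theta_2)$ is $C^1$-close to a local diffeomorphism. The crossing therefore moves continuously, by $O(\delta)$, and all endpoints remain inside the wells.

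By Sec. V A, the curve $E_j(b)$ stays in a gap. Along it,

$$N=\frac{\nu'}q+\sigma\,\delta\phi$$

with fixed integers $\sigma$ and $\nu'=qs+p\sigma$. For $D>0$, Eqs. (4.1) and (4.6) also give

$$N=\frac\nu q+jq\,\delta\phi+o(1).$$

Two affine functions of $b$ that agree up to $o(1)$ on $[b_0,(1+\delta)b_0]$ have intercepts that agree up to $o(1)$. Since $\nu$ and $\nu'$ are integers, $\nu'=\nu$. For $D<0$ the same argument gives $\nu'=\nu+1$.

This proves Eq. (1.8). At a Farey flux, $N=r/Q$ and $\delta\phi=1/qQ$, so it also proves Eq. (1.6) at any fixed distance from the balance energies.

To finish Result 3, follow the gaps to the nearest Farey flux. This changes $b$ by $O(b^2)$ and the energies by $O(b)$, and leaves the labels unchanged. Consecutive crossings become consecutive gaps, whose Hall conductivities differ by $q$. Equation (1.7) carries over because $g$ and the first-order term of $N_{\rm sc}$ are continuous in $E$.

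### C. The neighborhood of a balance energy

Return to a Farey flux, and take a fixed neighborhood of a balance energy on which $D'\ne0$. Let $\rho_j$ be the value of $\rho$ at the $j$th crossing. Equations (4.3) and (4.6) give

$$\ln\rho_j=-\frac{D(E_j)}b+O(1),\qquad \ln\rho_{j+1}-\ln\rho_j=-\frac{\pi D'}{A'}+o(1).\tag{5.2}$$

Thus $\rho_j$ is strictly monotonic and passes through 1 exactly once, within $O(b)$ of the balance energy.

Consider a subband whose two bounding crossings both have $\rho<1$. We apply the criterion of Sec. III A, with $(z_1,z_2)$ the coordinates in which $M=\pm\,{\rm diag}(1/t_e,t_e)K$. A Bloch solution has $Mz=e^{i\chi}z$ up to the scalar phase, and $\|K\|=1/t_f$. The second row therefore gives

$$|z_2|\le\rho(y,E)\,|z|.\tag{5.3}$$

Let $(y_j,E_j)$ be the bounding crossing on the side toward which $\rho$ increases, and use the interval $|y-y_j|\le b/2$. We have $b\,\partial_E\ln\rho=-D'+o(1)$ and $b\,\partial_y\ln\rho=o(1)$. Together with Eq. (4.9), these give

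$$\ln\rho(y,E)\le\ln\rho_j-c\,|y-y_j|/b<0\tag{5.4}$$

on the whole subband. Hence $z_1\neq0$, which is (i).

At the ends of the interval, Eqs. (5.3) and (5.4) give $|z_1|\ge c|z|$. A step of $U$ rotates vectors by $\kappa+o(1)$, and by Eq. (4.3) the singular basis turns through the same angle. In these coordinates $U$ is therefore a nearly constant scalar phase up to $o(1)$, which gives (ii).

The subband thus carries $q$. Exchanging the barriers gives the same conclusion when both crossings have $\rho>1$.

It follows that $qr-\sigma$ is constant along each run of consecutive gaps with one sign of $t_e-t_f$. Each run contains gaps covered by Sec. V B, so Eq. (1.6) holds in every open gap. Taking differences gives the Hall conductivities of the exceptional subbands. This completes the proof of Result 2.

## VI. APPLICATIONS

### A. The complete distribution for coupled chains

Take $m=L=1$, with $h_0=a(\theta)$ and $h_1=d(\theta)\ne0$, at parent flux zero. The range of hopping along the chains is arbitrary. Suppose that each of the functions $a\pm2|d|$ has just two critical points per period, and that

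$$E_-=\min(a+2|d|)<\max(a-2|d|)=E_+ .$$

Outside $(E_-,E_+)$ there is only one barrier. Inside there are two open orbits, with

$$S_e=\int_{a-2|d|>E}{\rm arccosh}\frac{a-E}{2|d|}\,d\theta,\qquad S_f=\int_{a+2|d|<E}{\rm arccosh}\frac{E-a}{2|d|}\,d\theta .\tag{6.1}$$

Here $S_e'<0<S_f'$, while $S_f$ vanishes at $E_-$ and $S_e$ vanishes at $E_+$. There is consequently exactly one balance energy $E_*$, and $D'(E_*)<0$.

Results 1 and 2 together cover the entire spectrum, including the band edges and both separatrices. At flux $1/Q$ with $Q$ large, every subband carries $1$, except for one within $O(1/Q)$ of $E_*$, which carries $1-Q$. If two subbands touch there, they share $2-Q$.

The distribution (1.2) therefore survives when a finite fraction of the subbands come from open orbits, and Eq. (6.1) locates the exceptional one. All the hypotheses are stable, so this remains true with weak hopping between more distant chains. For $a=2a_0\cos\theta$ with $a_0>1$ and $d=1$, symmetry gives $E_*=0$, in agreement with Ref. [6].

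### B. The real orbits do not determine the answer

Start from such a lattice and a short interval $I$ in its open window. Deform $d(\theta)$ smoothly so that it is very small, but nonzero, on part of the empty barrier. Then approximate it by a trigonometric polynomial.

The orbits in $I$, and the dispersion near them, change as little as we please in any fixed $C^s$ norm. The action $S_f$ is almost unchanged, while $S_e$ becomes as large as we please. A second lattice is obtained by treating the filled barrier in the same way.

The Berry curvature and orbital moment vanish for both lattices, so their equations of motion near the orbits are arbitrarily close. Yet by Eq. (1.6), for large $Q$ their Hall conductivities differ by $Q$ in every gap of $I$.

### C. Chern bands, and the role of the single channel

The results apply to topological parent bands. An example is the anisotropic form of the model of Ref. [13],

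$$\mathcal H=v_0\sin\theta\,\sigma_x+\sin k\,\sigma_y+\big(\tfrac52-2\cos\theta-\cos k\big)\sigma_z ,\qquad v_0\ne0.$$

Its bands have Chern numbers $\pm1$. Its determinant is linear in $\cos k$ with a nonvanishing coefficient, so it is single-channel at all energies. For small $v_0$ it has two open orbits on any given compact part of $\frac32<|E|<\frac72$.

The single-channel condition cannot simply be omitted. The band $2a_0\cos\theta+2\cos sk$, with $a_0>1$ and an integer $s\ge2$, also has two open orbits near $E=0$. It describes $s$ identical interpenetrating lattices. All its Hall conductivities are multiples of $s$, so no subband carries $q=1$.

## VII. SUMMARY

For single-channel lattices, the hyperorbit theory extends to a window of two open orbits near any rational flux. The gaps lie where the phase-space volume, corrected by the Berry curvature and orbital moment, matches the number of states. At a Farey flux their widths are set by the difference of two tunnelling amplitudes.

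The Hall conductivity of a gap is fixed by the filling of the more opaque barrier. The excess assigned by Chang and Niu to "the" open orbit is carried by one subband at each energy where the two actions balance.

Three cases are not settled here: lattices with several competing tunnelling channels, Fermi curves with three or more barriers of which none dominates, and the secondary gaps that can open at fluxes other than Farey fluxes.

## APPENDIX A

We construct $\mathcal V(\theta)$. For $\eta'$ near $\pm\eta$, consider $e^{-\eta'n/q}(H-E)e^{\eta'n/q}$. On any block of $b^{-1/2}$ rows, it differs by $O(b^{1/2})$ from a $q$-periodic operator. The Bloch matrix of that operator is $\mathcal H(\theta',k-i\eta')-E$ for some $\theta'$, which is invertible for all real $k$.

Gluing the periodic inverses with a partition of unity gives left and right inverses up to $O(b^{1/2})$. The operator is therefore invertible with a uniform bound. This remains true for slightly complex $\theta$ and $E$.

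Let $G^\pm$ be the inverses of $H-E$ on the spaces with squared norms $\sum_n e^{\mp2\eta n/q}|\psi_n|^2$. The freedom in $\eta'$ gives their kernels additional exponential decay relative to these weights. The $\phi$ derivatives of $H$ grow only polynomially in $n$. By the resolvent identity, the kernels are smooth in $\phi$ and analytic in $\theta$ and $E$.

Let $\mathbb 1_+$ be the indicator of $n\ge0$. For $\psi\in\mathcal V$, the vector $f=[H,\mathbb 1_+]\psi$ has finite support and involves only the rows $-L\le n<L$ of $\psi$. We have $\mathbb 1_+\psi=G^+f$ and $(1-\mathbb 1_+)\psi=-G^-f$, so

$$\psi=(G^+-G^-)[H,\mathbb 1_+]\psi .\tag{A1}$$

Conversely, $(G^+-G^-)f$ lies in $\mathcal V$ for every finitely supported $f$.

Restricted to those $2L$ rows, the operator in Eq. (A1) is therefore a finite idempotent matrix whose range is isomorphic to $\mathcal V$. Its rank is constant by continuity. At $b=0$, the residue theorem shows that its range is spanned by the Bloch waves in the strip, including a generalized wave at a double zero. The rank is thus two. Equation (A1) also gives the regularity of $U$ and $W$.

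For real $E$, the current $\langle\psi',i[H,\mathbb 1_+]\psi\rangle$ does not depend on the position of the cut. Suppose that it vanishes for all $\psi'=(G^+-G^-)f$. Since $(G^+)^\dagger=G^-$, Eq. (A1) gives $\langle f,\psi\rangle=0$ for every $f$, so $\psi=0$. The current form is therefore nondegenerate.

## APPENDIX B

We prove Eq. (4.3) by the classical WKB and Airy matching method. Related monodromy asymptotics for adiabatic Schrödinger operators are developed in Ref. [14]. For the filled barrier, replace $U$ by $-U$, so that in both cases the half-trace crosses $+1$.

Near a turning point $U_0\neq1$, since its trace has nonzero slope. There is thus a smooth real matrix $V_0$, with determinant $\pm1$, such that

$$V_0^{-1}U_0V_0=\exp\begin{pmatrix}0&1\\ \zeta(\theta)&0\end{pmatrix},$$

where $\zeta$ has a simple zero. Let $x$ denote the distance to the nearest turning point, and fix a large number $\Xi$.

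*Outer regions, $x\ge\Xi b^{2/3}$.* Diagonalize $U_0=V{\rm diag}(\mu,1/\mu)V^{-1}$, with $\det V$ constant. Here $\mu=e^{i\tilde\kappa}$ in the wells and $\mu=e^\gamma$ in the barrier. Near a turning point, take the columns of $V$ to be $\zeta^{-1/4}V_0(1,\pm\zeta^{1/2})^T$.

In this basis one step is

$${\rm diag}(\mu,1/\mu)+bZ+O(b^2x^{-2}).$$

Direct differentiation gives $Z=O(x^{-1})$, with diagonal part $O(x^{-1/2})$. Since $|\mu-1/\mu|\ge c\,x^{1/2}$, a further change of basis $1+O(bx^{-3/2})$ removes the off-diagonal part. The step becomes

$${\rm diag}\big(\mu e^{b\varphi},\,\mu^{-1}e^{-b\varphi}\big)+O(b^2x^{-5/2}),\qquad \varphi=O(x^{-1/2}).\tag{B1}$$

The remainders sum to $O(\Xi^{-3/2})$. On each outer region, the product therefore equals the product of the diagonal matrices, with this relative error in norm.

By the Euler–Maclaurin formula, the logarithm of the first diagonal entry of this product is

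$$\frac1b\int\ln\mu\,d\theta+\int\varphi\,d\theta-\frac12\big[\ln\mu\big]+o(1),$$

where the bracket is the difference between the endpoints. The function $\varphi$ is integrable up to the turning points. Equation (B1) also shows that products inside a well are bounded.

*Inner regions, $x\le\Xi b^{2/3}$.* Use the basis $V_0\,{\rm diag}(b^{-1/6},b^{1/6})$ and the variable $s=(\theta-\theta_\pm)/b^{2/3}$. One step is

$$1+b^{1/3}\begin{pmatrix}0&1\\ \zeta's&0\end{pmatrix}+O_\Xi(b^{2/3}),$$

and it advances $s$ by $b^{1/3}$. The product converges to the propagator of the Airy equation on $[-\Xi,\Xi]$.

By the Airy asymptotics, between the outer bases this propagator is its exponential factor times a rank-one matrix, with relative error $O(\Xi^{-3/2})$. The rank-one matrix connects the growing solution to a standing wave of phase $\pi/4$. The exponential factor and the oscillating phase supply the parts of $b^{-1}\int\ln\mu\,d\theta$ missing from the outer regions.

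Multiply the five factors, let $b\to0$, and then let $\Xi\to\infty$. We find

$$T=\pm\frac1t\left[\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix}\begin{pmatrix}\cos\beta&-\sin\beta\end{pmatrix}+o(1)\right],\tag{B2}$$

with $t,\alpha,\beta$ given by the right sides of Eq. (4.3). The $g$'s consist of integrals of $\varphi$, endpoint terms and constants. They are continuous and independent of $b$. Equation (B2) determines the singular value decomposition up to $o(1)$, which proves Eq. (4.3).

For the derivatives, replace $(y,E)$ by $(y+b\vartheta,E+b\epsilon)$ with bounded complex $\vartheta$ and $\epsilon$. To the order used above, this only adds $\vartheta\,\partial_\theta U_0+\epsilon\,\partial_EU_0$ to $U_1$. None of the estimates required $U_1$ to be real, so Eq. (B2) persists, with $\alpha$, $\beta$ and $\ln t$ changed by bounded amounts.

In particular, $TT^T$ and $T^TT$ retain a simple dominant eigenvalue. The increments of the exact $\alpha$, $\beta$ and $\ln t$ are therefore bounded holomorphic functions of $(\vartheta,\epsilon)$. For real arguments, Eq. (4.3) shows that they converge to the linear increments of the leading terms. By Vitali's theorem their derivatives converge too, and compactness makes the convergence uniform.
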